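# Global classical solutions of the quasilinear fractional diffusion-wave equation for every order between 1 and 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation of nonlinear viscoelasticity $u_t=a*\sigma(u_x)_x+F$ with a completely monotone kernel comparable to $t^{-\alpha}$ near $0$. Global classical solutions for large data were known for $\alpha>2/3$. We obtain them for every $\alpha\in(0,1)$, for all uniformly increasing stress laws that are convex, concave, or concave-convex. We also show that bounded kernels allow breakdown, even when $a'(0+)=-\infty$.

## 1. The problem and the results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $(a*g)(t)=\int_0^ta(t-s)g(s)\,ds$. We consider
$$u_t=a*\sigma(u_x)_x+F,\qquad u(\cdot,0)=u_0,\qquad x\in\mathbb T .\tag{1}$$
For $a=t^{-\alpha}/\Gamma(1-\alpha)$ and $F=u_1+a*g$, this is the Caputo problem
$$\partial_t^\beta u=\sigma(u_x)_x+g,\qquad (u,u_t)|_{t=0}=(u_0,u_1),\qquad \beta=2-\alpha\in(1,2).$$
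At $\beta=1$ solutions stay smooth, and at $\beta=2$ they form shocks. The question is which kernels give global smooth solutions for large data.

**Previous results.**

- Local solutions and small global solutions were constructed by MacCamy [15], Hrusa and Renardy [13], and Londen [14].
- Gripenberg [12] obtained large global weak solutions. For $\alpha\ge1/2$ there are solutions with $\sigma(u_x)_x$ integrable (Gripenberg [11], Engler [8]).
- Engler [9] obtained **large global smooth solutions for $\alpha>2/3$**, that is, for $\beta<4/3$.
- For other orders, the large-data results we know of are perturbative. They need $\sigma'$ close to a constant [1], or an added linear term of higher order [17].
- Breakdown is classical for kernels that are smooth at $0$ [6, 16].

To our knowledge, large-data regularity for $4/3<\beta<2$ has remained open, even for $\sigma(w)=w+w^3$.

**New results.** Our hypotheses are the following.

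**(K)** The kernel $a$ is completely monotone, and $C^{-1}t^{-\alpha}\le a(t)\le Ct^{-\alpha}$ on $(0,1]$ for some $\alpha\in(0,1)$.

**(S)** $\sigma\in C^\infty(\mathbb R)$ and $\inf\sigma'>0$. For some $w_0\in[-\infty,\infty]$, $\sigma$ is concave on $(-\infty,w_0)$ and convex on $(w_0,\infty)$.

Condition (K) covers $t^{-\alpha}$, $1+t^{-\alpha}$, $e^{-t}t^{-\alpha}$, and the Rouse kernel $\sum_{n\ge1}e^{-n^2t}$, for which $\alpha=1/2$. Condition (S) places no upper bound on $\sigma'$. We call a solution *classical* if $u,u_t,u_x,u_{xx}$ are continuous.

**Theorem A.** *Assume (K) and (S). Let $m\ge2$ be an integer, $u_0\in H^{m+2}(\mathbb T)$ and $F\in C([0,\infty);H^{m+1}(\mathbb T))$. Then (1) has a unique global classical solution, and*
$$u\in C([0,\infty);H^{m+1})\cap C^1([0,\infty);H^{m-1}).$$

Odd data give odd solutions, by uniqueness. So the theorem also solves the Dirichlet problem on $(0,\frac12)$ for data whose odd extensions have this regularity.

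The next theorem shows that a singularity of $a'$ alone is not enough. Write $\Sigma(w)=\int_0^w\sigma$.

**Theorem B.** *Let $a\in C[0,\infty)$ be positive, nonincreasing and convex; $a'(0+)=-\infty$ is allowed. Let $\sigma$ be smooth, with $\sigma(0)=0$, $\sigma'>0$, and $\Sigma(\bar w)>\frac12\sigma'(0)\bar w^2$ for some $\bar w$. Then for every $T>0$ there is $u_1\in C^\infty(\mathbb T)$ such that (1), with $u_0=0$ and $F=u_1$, has no solution in $C^2(\mathbb T\times[0,T])$.*

Both theorems apply to $\sigma=w+w^3$. Theorem A does not cover stress laws that change from convex to concave. Engler's theorem needs no convexity, and for such laws the case $\alpha<2/3$ remains open.

**Method and credit.** We use the coercivity of the memory term, as do Careaga, Nikolić and Said-Houari [3] for the fractionally damped Westervelt–Pennes system. They divide the equation so that the memory operator has a constant coefficient and is coercive, and they test with time weights. Here we divide by an *operator*, the convolution square root of $1*a$. This turns (1) into a $2\times2$ system in which one constant-coefficient coercive operator acts on both unknowns. Time-weighted testing then gives compactness (Lemma 2), unique continuation (Lemma 4) and the linear theory (Lemma 6).

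Square roots of kernels are known in the linear theory [10, 18]. Convex invariant regions go back to [5, 7]. The use of convex functions to find a scale of small oscillation follows the regularity theory of elliptic systems [2]. The blow-up argument is in the style of [21], and Theorem B adapts an idea of Sideris [20].

## 2. The square-root system

Assume (K) and (S) in Sections 2–5. Fix $T\ge1$ and put
$$\gamma=1-\alpha/2\in(\tfrac12,1),\qquad\theta=\gamma/4 .$$

**Lemma 1.** *There are a function $\nu$ and a constant $\Lambda$ with*
$$\Lambda^{-1}s^{-1-\gamma}\le\nu(s)\le\Lambda s^{-1-\gamma}\qquad(s>0),\tag{2}$$
*such that $k(t)=\int_t^\infty\nu$ and $\ell=k*a$ satisfy, on $(0,T]$,*
$$k*\ell=1,\qquad \ell*\ell=1*a,\qquad 0\le\ell\le Ct^{\gamma-1}.$$

*Proof.* By Bernstein's theorem, the Laplace transform of $a$ is $\hat a(\lambda)=\int(\lambda+r)^{-1}d\mu(r)$ with $\mu\ge0$. Hence $\kappa(\lambda)=\lambda^{1/2}\hat a(\lambda)^{-1/2}$ is holomorphic off $(-\infty,0]$, is positive on $(0,\infty)$, and preserves the upper half-plane. By [19, Theorem 6.2], every such function has the form
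$$\kappa(\lambda)=k_0+k_1\lambda+\int_0^\infty(1-e^{-\lambda s})\nu(s)\,ds$$
with $k_0,k_1\ge0$ and $\nu$ completely monotone. By (K), $\kappa(\lambda)$ is comparable to $\lambda^\gamma$ for $\lambda\ge1$. So $k_1=0$ and $\nu>0$.

Since $\nu$ is nonincreasing, $\kappa(1/s)\ge cs\nu(s)$. This gives the upper bound in (2) for $s\le1$. For $0<\delta<1$ and $\lambda\ge1/\delta$, splitting the integral at $\delta/\lambda$ and $1/(\delta\lambda)$ gives
$$c\lambda^\gamma\le C+C(\delta^{1-\gamma}+\delta^\gamma)\lambda^\gamma+\nu(\delta/\lambda)/(\delta\lambda).$$
Fixing $\delta$ small gives the lower bound for small $s$. Thus (2) holds on $(0,T]$.

The function $k=k_0+\int_t^\infty\nu$ has transform $\kappa/\lambda$, so $k*k*a=1$. This gives both identities. The bound on $\ell$ follows from $k\le Ct^{-\gamma}$ and $a\le Ct^{2\gamma-2}$ on $(0,T]$. Finally, redefine $\nu(s)=\gamma k(T)T^\gamma s^{-1-\gamma}$ for $s>T$. Then $k(t)=\int_t^\infty\nu$ on $(0,T]$. ∎

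Define
$$Dy(t)=\int_0^\infty\big(y(t)-y(t-s)\big)\nu(s)\,ds .$$
If $y\in C^1$ equals a constant $y_0$ for $t\le0$, then $Dy=\partial_t\,k*(y-y_0)$. We use this second formula for less regular $y$.

Put $Z=(w,v)$ and $f(Z)=(v,\sigma(w))$, and consider
$$DZ=f(Z)_x+G.\tag{3}$$
Suppose (3) holds on $(0,T]$ with $G=(k*F_x,0)$, and $Z=Z_0:=(u_0',0)$ for $t\le0$. Then $v=\ell*\sigma(w)_x$ and
$$w-u_0'=\ell*(v_x+k*F_x)=\partial_x\,1*\big(a*\sigma(w)_x+F\big).$$
Therefore
$$u=u_0+1*\big(a*\sigma(w)_x+F\big)\tag{4}$$
satisfies $u_x=w$ and solves (1).

Let $b=-\sqrt{\sigma'}$ for $w<w_0$ and $b=\sqrt{\sigma'}$ for $w\ge w_0$. By (S), $b$ is nondecreasing and $|b|\ge c_0>0$. Set
$$B(w)=\int_0^wb,\qquad H_\pm(Z)=B(w)\pm v .$$
The functions $H_\pm$ are convex. Their subgradients $l_\pm=(b(w),\pm1)$ satisfy
$$l_\pm\cdot f(Z)_x=\pm b(w)\;l_\pm\cdot Z_x .\tag{5}$$

The heart of the paper is the following estimate. Here $C_b^1$ means $C^1$ with the function and its first derivatives bounded.

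**Theorem C.** *Let $Z\in C_b^1(\mathbb T\times(-\infty,T])$ satisfy (3) with $|G|\le K$. Suppose $Z=Z_0(x)$ for $t\le0$, with $|Z_0|\le K$. Then*
$$|Z|\le C,\qquad|Z(x,t)-Z(x',t')|\le C\big(|x-x'|^{1/\gamma}+|t-t'|\big)^\theta ,$$
*where $C$ depends only on $\nu,\sigma,K,T$.*

## 3. Compactness and rigidity

In this section $\nu$ is any kernel satisfying (2), and $\sigma$ is any $C^1$ function with $\sigma(0)=0$ and $c_0^2\le\sigma'\le c_1^2$. Constants are uniform over these classes.

Let $Q_R=(-R^\gamma,R^\gamma)\times(-R,0]$, and write
$$\|Z\|_R=\Big(\frac1{|Q_R|}\int_{Q_R}|Z|^2\Big)^{1/2},\qquad \mathcal N(Z)=\sum_{j\ge0}2^{-j\gamma/2}\|Z\|_{2^j},\qquad\omega(t)=(1+|t|)^{-1-\gamma}.$$
Cauchy–Schwarz on dyadic time intervals gives
$$\Big\|\int_{-\infty}^0\omega|Z|\,dt\Big\|_{L^2(-L,L)}\le C_L\,\mathcal N(Z).\tag{6}$$

A *solution* is a function $Z\in C^1(\mathbb R\times(-\infty,0])$ with $\mathcal N(Z)<\infty$ that satisfies (3) almost everywhere, with $G$ bounded. It is *regular* if $Z\in C_b^1$. In that case we take $G$ continuous, and (3) holds everywhere. The rescaled function $Z(r^\gamma x,rt)$ is again a solution. Its kernel $r^{1+\gamma}\nu(rs)$ satisfies (2), and its forcing is bounded by $r^\gamma\|G\|_\infty$.

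Call $\psi\in C^1(\mathbb R)$ a *weight* if $\psi=0$ on $[0,\infty)$ and $|\psi|+|\psi'|\le C\omega$. Put
$$D^*\psi(t)=\int_0^\infty(\psi(t)-\psi(t+s))\nu(s)\,ds,\qquad \psi^\sharp(t)=\Lambda\int_0^\infty\frac{|\psi(t)-\psi(t+s)|}{s^{1+\gamma}}\,ds .$$
Splitting at $s=1$ shows that $|D^*\psi|\le\psi^\sharp\le C\omega$. For a regular solution and any constant vector $Z^*$, Fubini's theorem gives
$$\frac d{dx}\int\psi f(Z)\,dt=\int\big((Z-Z^*)D^*\psi-\psi G\big)\,dt .\tag{7}$$

Fix $0\le\rho\in C_c^\infty(0,1)$ with $\int\rho=1$, and let $P_hZ(x,t)=\int\rho(s)Z(x,t-hs)\,ds$.

**Lemma 2 (coercivity).** *For every solution and every $0<h\le1$,*
$$\|Z-P_hZ\|_1+\|f(Z)-P_hf(Z)\|_1\le Ch^{\gamma/2}\big(\mathcal N(Z)+\|G\|_\infty\big).$$

*Proof.* Write $\mathcal M=\mathcal N(Z)+\|G\|_\infty$ and $\tilde Z=Z\,1_{\{t>-4\}}$. On $Q_2$ we have $D\tilde Z=f(Z)_x+\tilde G$, where $\|\tilde G\|_2\le C\mathcal M$ by (6).

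The function $\eta(Z)=\Sigma(w)+v^2/2$ is uniformly convex, and $\nabla\eta(Z)\cdot f(Z)_x=(v\sigma(w))_x$. Hence, on $Q_2$,
$$D\eta(\tilde Z)+c\int_0^\infty|\tilde Z(t)-\tilde Z(t-s)|^2\nu(s)\,ds\le(v\sigma(w))_x+\nabla\eta(Z)\cdot\tilde G .$$
Multiply by a Lipschitz cutoff $\varphi\ge0$ on $\{t\le0\}$ that equals $1$ on $Q_1$ and vanishes outside $Q_2$, and integrate. For $e=\eta(\tilde Z)\ge0$ and $s>0$,
$$\int_{-\infty}^0\varphi(t)\big(e(t)-e(t-s)\big)dt\ge\int_{-\infty}^{-s}\big(\varphi(t)-\varphi(t+s)\big)e(t)\,dt\ge-C\min(s,1)\int_{-4}^0e\,dt .$$
Thus $\iint\varphi\,D\eta(\tilde Z)\ge-C\mathcal M^2$. After an integration by parts in $x$, the right-hand side contributes at most $C\mathcal M^2$. Therefore
$$\int_{Q_1}\int_0^1\frac{|Z(x,t)-Z(x,t-s)|^2}{s^{1+\gamma}}\,ds\,dx\,dt\le C\mathcal M^2 .$$
The lemma follows from Jensen's inequality, since $h^{-1}\rho(s/h)\le Ch^\gamma s^{-1-\gamma}$ and $f$ is Lipschitz. ∎

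**Lemma 3 (compactness and linear rigidity).** *Let $Z_n=(w_n,v_n)$ be regular solutions for $(\nu_n,\sigma_n,G_n)$. Suppose that $\|G_n\|_\infty\to0$ and $\|Z_n\|_R\le CR^\theta$ for all $R\ge1$.*

*(a) Along a subsequence, $\mathcal N(Z_n-Y)\to0$ for some $Y$.*

*(b) If $\sigma_n(w_n)-Aw_n\to0$ in $L^1_{\rm loc}$ for a constant $A\in[c_0^2,c_1^2]$, then $Y$ is constant.*

*Proof.* (a) For fixed $h$, the functions $P_hf_n(Z_n)$ are bounded in $H^1(Q_1)$; for the $x$-derivative, use (6) and (7). By Lemma 2 and Rellich's theorem, $f_n(Z_n)$ is precompact in $L^2(Q_1)$. The maps $f_n^{-1}$ are uniformly Lipschitz and fix $0$, so $Z_n$ is precompact too. By scaling, the same holds on every $Q_R$. A diagonal argument and the inequality $\theta<\gamma/2$ give (a).

(b) Pass to a weak-$*$ limit of $s^{1+\gamma}\nu_n$ in $L^\infty$. This defines a kernel $\nu$ satisfying (2). For each weight, $D_n^*\psi\to D^*\psi$ pointwise, with the bound $C\omega$. By (6) and (7), $Y$ is a distributional solution of (3) with $\sigma(w)=Aw$ and $G=0$. This equation is linear and translation invariant. After mollifying in $x$ and backward in $t$, we may assume that $Y$ is a smooth solution with $\|Y\|_R\le CR^\theta$ for $R\ge1$.

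Suppose a solution $V$ of this linear equation satisfies $\|V\|_R\le CR^p$ for $R\ge1$, where $p<\gamma/2$. Lemma 2, rescaled, gives $\|(1-P_h)V\|_R\le CR^{p-\gamma/2}$ for $h\le1$. Applying this four times,
$$\int_{Q_R}|(1-P_h)^4Y|^2\le CR^{1+\gamma+2\theta-4\gamma}=CR^{1-5\gamma/2}\to0\qquad(R\to\infty).$$
So $(1-P_h)^4Y=0$. Dividing by $h^4$ and letting $h\to0$ gives $\partial_t^4Y=0$. Since $\int_{Q_R}|Y|^2=o(R^3)$, the function $Y$ is independent of $t$. The equation then gives $Y_x=0$. ∎

The next lemma is the main nonlinear step. It requires no smallness.

**Lemma 4 (nonlinear rigidity).** *In Lemma 3(a), suppose that $\sigma_n=\sigma$ and $\sigma'=b^2$ with $b$ nondecreasing. Suppose also that $H_\pm(Z_n)\le M$ everywhere, and that for some $M_\pm\in\mathbb R$,*
$$\sup_{Q_R}H_\pm(Z_n)\to M_\pm\quad\text{for every }R>0.\tag{8}$$
*Then $Y$ is constant.*

*Proof.* Put $v^*=\frac12(M_+-M_-)$, $B^*=\frac12(M_++M_-)$ and $d_n^\pm=M_\pm-H_\pm(Z_n)$. Then
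$$2(v_n-v^*)=d_n^--d_n^+,\qquad 2\big(B^*-B(w_n)\big)=d_n^-+d_n^+ .\tag{9}$$
By (8) and dominated convergence, the negative parts of $d_n^\pm(x,\cdot)$ tend to $0$ in $L^1(\omega\,dt)$, uniformly for $|x|\le1$. Also, $Y=(w,v)$ satisfies
$$B(w)+|v-v^*|\le B^*\quad\text{a.e.}\tag{10}$$

Write $g_n\rightsquigarrow g$ if $\int_{-\infty}^{-\delta}\omega|g_n-g|\,dt\to0$ for every $\delta>0$. Fix a weight $\psi_0$ that is positive on $(-\infty,0)$, equals $t^2$ on $[-1,0]$, and equals $\omega$ on $(-\infty,-2]$.

*Step 1: there are $x_n,x_n'\to0$ with $d_n^+(x_n,\cdot)\rightsquigarrow0$ and $d_n^-(x_n',\cdot)\rightsquigarrow0$.*

By (8), there are points $z_n\to0$ in $Q_1$ such that
$$e_n:=\sup_{Q_1}H_+(Z_n)-H_+(Z_n(z_n))\to0 .$$
Let $\varepsilon_n=(e_n+1/n)^{1/2}$, and let $\zeta_n=(x_n,t_n)$ maximize $H_+(Z_n(z))-\varepsilon_n|z|^2$ over $\overline{Q_1}$. Comparison with $z_n$ shows that $\zeta_n\to0$ and $H_+(Z_n(\zeta_n))\to M_+$.

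Put $b_n=b(w_n(\zeta_n))$ and $l_n=(b_n,1)$. By convexity,
$$y_n(z):=l_n\cdot\big(Z_n(\zeta_n)-Z_n(z)\big)\ge H_+(Z_n(\zeta_n))-H_+(Z_n(z)).\tag{11}$$
So $y_n+\varepsilon_n|z|^2$ attains its minimum over $\overline{Q_1}$ at $\zeta_n$. Hence $l_n\cdot\partial_xZ_n(\zeta_n)=2\varepsilon_nx_n$. By (3) and (5),
$$\int_0^\infty y_n(x_n,t_n-s)\nu_n(s)\,ds=l_n\cdot D_nZ_n(\zeta_n)=2b_n\varepsilon_nx_n+l_n\cdot G_n(\zeta_n)\to0 .$$
By (11), the negative part of $y_n(x_n,t_n-s)$ is at most $2\varepsilon_ns$ for $s\le\frac12$. It is also uniformly bounded, and by (8) it tends to $0$ for each $s$. Dominated convergence now gives
$$\int_0^\infty|y_n(x_n,t_n-s)|\,s^{-1-\gamma}ds\to0 .$$
Thus $y_n(x_n,\cdot)\rightsquigarrow0$. Since $d_n^+\le y_n+o(1)$ by (11), we get $d_n^+(x_n,\cdot)\rightsquigarrow0$. The same argument for $H_-$ produces $x_n'$.

*Step 2: along a subsequence, $Z_n(x_n,\cdot)\rightsquigarrow(w^*,v^*)$, where $B(w^*)=B^*$.*

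Let $\psi=\psi_0(\cdot+\delta)$ with $\delta>0$. By (6) and (7), the functions $x\mapsto\int\psi v_n\,dt$ are bounded in $H^1(-1,1)$. Their values at $x_n$ and $x_n'$ therefore differ by $o(1)$. By (9) and Step 1, this means
$$\int\psi(t)\big(d_n^-(x_n,t)+d_n^+(x_n',t)\big)dt\to0 .$$
The negative parts tend to zero and $\delta$ is arbitrary, so $d_n^-(x_n,\cdot)\rightsquigarrow0$. By (9),
$$v_n(x_n,\cdot)\rightsquigarrow v^*,\qquad B(w_n(x_n,\cdot))\rightsquigarrow B^* .$$

Since $y_n(x_n,\cdot)\rightsquigarrow0$ and $|b_n|\ge c_0$, there are constants $w_n^*$ with $w_n(x_n,\cdot)-w_n^*\rightsquigarrow0$. As $B$ is Lipschitz, $B(w_n^*)\to B^*$. As $|B|\to\infty$ at $\pm\infty$, a subsequence of $w_n^*$ converges to some $w^*$.

*Step 3: unique continuation from $x=0$.*

By (10) and convexity, $b(w^*)(w-w^*)\le0$ a.e. So there is a fixed sign $\iota$ with
$$q:=\iota\big(\sigma(w)-\sigma(w^*)\big)\ge0\quad\text{a.e.}$$
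By (10) again,
$$|v-v^*|\le c_1|w-w^*|\le C_1q,\qquad C_1=c_1/c_0^2 .\tag{12}$$

Fix $\delta>0$. For large $L$,
$$\delta\psi_0'+C_1\psi_0^\sharp\le L\psi_0\quad\text{on }\mathbb R.\tag{13}$$
Indeed, all terms vanish for $t\ge0$. For $t\le-1$ the left side is at most $C\omega\le C\psi_0$. On $[-1,0]$ we have $|\psi_0(t)-\psi_0(t+s)|\le\min(2|t|s,t^2)$, so
$$C_1\psi_0^\sharp\le C|t|^{2-\gamma}\le2\delta|t|+Lt^2=-\delta\psi_0'+L\psi_0 .$$
The middle inequality uses $\gamma<1$.

For $x\ge-\frac12$ put $\psi(x,t)=e^{-Lx}\psi_0(t+\delta+\delta x)$ and
$$J_n(x)=\iota\int\psi(x,t)\big(\sigma(w_n)-\sigma(w^*)\big)dt .$$
By Step 2, $J_n(x_n)\to0$. By (7),
$$J_n'\le\int\Big(\iota\psi_x\big(\sigma(w_n)-\sigma(w^*)\big)+\psi^\sharp|v_n-v^*|+\psi|G_n|\Big)dt .$$
Integrate from $x_n$ to $x$ and let $n\to\infty$, using (6). By (12) and (13), for a.e. $x>0$,
$$\int\psi q\,(x,t)\,dt\le\int_0^x\!\!\int(\psi_x+C_1\psi^\sharp)\,q\,dt\,dx'\le0 .$$
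So $q=0$ a.e. on $\{x>0,\ t<-\delta(1+x)\}$. Let $\delta\to0$. The weight $\psi(-x,t)$ treats $x<0$ in the same way. By (12), $Y=(w^*,v^*)$. ∎

## 4. Proof of Theorem C

**Step 1: an invariant region.** Let $H$ be $H_+$ or $H_-$. Suppose that $H(Z)$ attains its maximum at $(x_1,t_1)$ with $t_1>0$. Let $Z_1=Z(x_1,t_1)$, and let $l$ be the subgradient from (5) at $Z_1$.

By convexity, $l\cdot Z$ also has its maximum at $(x_1,t_1)$. So $l\cdot Z_x=0$ there, and (5) gives
$$l\cdot G=l\cdot DZ\ge k(t_1)\,l\cdot\big(Z_1-Z_0(x_1)\big).$$
By convexity again, $H(Z_1)\le H\big(Z_0(x_1)+G/k(t_1)\big)$. In all cases,
$$H_\pm(Z)\le M:=1+\max\{B(w)+|v|:\ |(w,v)|\le K+K/k(T)\}.$$

In particular, $w$ takes values in $I=\{B\le M\}$. This is a compact interval or a half-line, with $0$ in its interior. The function $b$ is bounded on $I$. For example, if $I=(-\infty,w_+]$, then $b$ cannot take a negative value, so $c_0\le b\le b(w_+)$ on $I$.

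Redefine $b$ outside $I$ by its values at the endpoints. Change $\sigma$ and $B$ accordingly, and normalize $\sigma(0)=0$. Then $Z$ still solves (3), we have $c_0\le|b|\le c_1$, and $\sigma'$ is uniformly continuous. Moreover, for some $A_\infty\in[c_0^2,c_1^2]$,
$$\sigma'(w)\to A_\infty\quad\text{as }|w|\to\infty\text{ within }I.\tag{14}$$
This condition is vacuous if $I$ is compact.

Next let $e(t)=\int_{\mathbb T}\eta(Z)\,dx$. Convexity gives $De\le CKe^{1/2}$. At a positive time where $e$ is maximal, $De\ge k(T)(e-e(0))$. Hence
$$\sup_t\|Z(t)\|_{L^2(\mathbb T)}\le C.\tag{15}$$

**Step 2: decay of very small or very large oscillation.** Let $\bar V_R$ be the mean of $V$ on $Q_R$, and let $\operatorname{osc}_V(R)=\|V-\bar V_R\|_R$. Then
$$\operatorname{osc}_V(R)\le(R'/R)^{(1+\gamma)/2}\operatorname{osc}_V(R')\qquad(R\le R').\tag{16}$$

**Lemma 5.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $V$ be a regular solution for this $\sigma$ and any kernel satisfying (2), with first component in $I$. Let $\varepsilon\in(0,\varepsilon_0]\cup[1/\varepsilon_0,\infty)$ and $\|G\|_\infty\le\varepsilon_0\varepsilon$. If $\operatorname{osc}_V(R)\le\varepsilon R^\theta$ for all $R\ge1$, then the same holds for all $R\ge\frac12$.*

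*Proof.* Otherwise there are counterexamples $V_n$ with $\|G_n\|_\infty/\varepsilon_n\to0$, and with $\varepsilon_n\to0$ or $\varepsilon_n\to\infty$. Let $(\bar w_n,\bar v_n)$ be the mean of $V_n$ on $Q_1$. The functions $Y_n=(V_n-(\bar w_n,\bar v_n))/\varepsilon_n$ are regular solutions for
$$\sigma_n(y)=\big(\sigma(\bar w_n+\varepsilon_ny)-\sigma(\bar w_n)\big)/\varepsilon_n .$$
Comparing means over dyadic scales gives $\|Y_n\|_R\le CR^\theta$ for $R\ge1$.

If $\varepsilon_n\to0$, pass to a subsequence with $\sigma'(\bar w_n)\to A$. By uniform continuity of $\sigma'$, $\sigma_n(y)\to Ay$ locally uniformly. If $\varepsilon_n\to\infty$, then (14) shows that the first component $y_n$ of $Y_n$ satisfies
$$|\sigma_n(y_n)-A_\infty y_n|\le\delta|y_n|+C_\delta/\varepsilon_n\quad\text{for every }\delta>0 .$$

Since $y_n$ is bounded in $L^2_{\rm loc}$ and $|\sigma_n(y)|\le c_1^2|y|$, Lemma 3(b) applies in both cases. So $\operatorname{osc}_{Y_n}(1)\to0$ along a subsequence. By (16), this contradicts the choice of $V_n$. ∎

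Regard $Z$ as periodic on $\mathbb R$. For $z\in\mathbb R\times(-\infty,T]$ put
$$\operatorname{osc}(z,R)=\operatorname{osc}_{Z(z+\cdot)}(R),\qquad E(z,r)=\sup_{R\ge r}\,(r/R)^\theta\operatorname{osc}(z,R).$$
For $\varepsilon\in(0,\varepsilon_0]\cup[1/\varepsilon_0,\infty)$, Lemma 5 rescales to
$$E(z,r)\le\varepsilon\ \text{ and }\ Kr^\gamma\le\varepsilon_0\varepsilon\quad\Longrightarrow\quad E(z,r/2)\le2^{-\theta}\varepsilon .\tag{17}$$
By (15), there is a constant $N\ge(1+K)/\varepsilon_0$ with $E(z,1)\le N$ for all $z$. Using (17) repeatedly with $\varepsilon=N$ gives
$$\operatorname{osc}(z,R)\le2N\quad\text{for all }z\text{ and all }R>0.\tag{18}$$

**Step 3: small oscillation at a controlled scale.** Fix $r_1\le1$ with $Kr_1^\gamma\le\varepsilon_0^2$. We claim that there is $r_0>0$, depending only on $\nu,\sigma,K,T$, such that each $z$ has a scale $r\in[r_0,r_1]$ with $E(z,r)\le\varepsilon_0$.

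Suppose not. Then for each $n\ge2$ there are a function $Z^{(n)}$ as in the theorem and a point $z_n$ such that $E(z_n,r)>\varepsilon_0$ for all $r\in[n^{-2n}r_1,r_1]$. The function
$$r\mapsto\sum_\pm\exp\Big(\sup_{z_n+Q_r}H_\pm(Z^{(n)})\Big)$$
is a sum of two nondecreasing functions with values in $(0,e^M]$. So it varies by at most $2e^M/n$ on one of the intervals $[n^{-2j}r_1,n^{2-2j}r_1]$, $1\le j\le n$. Write that interval as $[r_n/n,\,nr_n]$ and put
$$Z_n(x,t)=Z^{(n)}\big(z_n+(r_n^\gamma x,r_nt)\big).$$
The forcing of $Z_n$ tends to zero. Along a subsequence, (8) holds with limits $M_\pm\in[-\infty,M]$.

Let $(\bar w_n,\bar v_n)$ be the mean of $Z_n$ on $Q_1$. By (18), $\|Z_n-(\bar w_n,\bar v_n)\|_R\le CR^\theta$ for $R\ge1$. After passing to a subsequence, there are two cases.

- *The means are bounded.* By Jensen's inequality, $M_\pm$ are finite, and Lemma 4 applies.
- *The means tend to infinity.* Jensen's inequality gives $B(\bar w_n)+|\bar v_n|\le M$, so $|\bar w_n|\to\infty$ within $I$. By (14), $\sigma(\bar w_n+y)-\sigma(\bar w_n)\to A_\infty y$ locally uniformly. Lemma 3(b) applies to $Z_n-(\bar w_n,\bar v_n)$.

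In both cases $\operatorname{osc}_{Z_n}(L)\to0$ for every $L\ge1$, along a subsequence. By (16) and (18),
$$\varepsilon_0<E(z_n,r_n)\le L^{(1+\gamma)/2}\operatorname{osc}_{Z_n}(L)+2NL^{-\theta}.$$
Letting $n\to\infty$ and then $L\to\infty$ gives a contradiction.

**Step 4: conclusion.** Start at the scale $r$ from Step 3 and iterate (17). Since $\theta<\gamma$, the condition on the forcing persists, and $E(z,2^{-j}r)\le2^{-j\theta}\varepsilon_0$ for all $j\ge0$. Hence
$$\operatorname{osc}(z,R)\le\varepsilon_0(R/r_0)^\theta\quad\text{for all }z\text{ and }R .$$

We finish with Campanato's argument [4]. Summing over dyadic scales shows that $Z(z)$ differs from its mean on $z+Q_R$ by at most $CR^\theta$. If $t'\le t$ and $R=|x-x'|^{1/\gamma}+|t-t'|$, then $z'+Q_R\subset z+Q_{4R}$. Comparing these two means gives the Hölder bound. Together with (15), it gives $|Z|\le C$. ∎

## 5. Proof of Theorem A

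We return to the original $\sigma$. Let $X^j$ be the Hilbert space of all $Y\in L^2(0,T;H^{j+1}(\mathbb T))^2$ such that $k*Y\in H^1(0,T;H^j)^2$ and $(k*Y)(0)=0$. For such $Y$ we have $Y=\ell*DY$. Since $\gamma>\frac12$, we have $\ell\in L^2(0,T)$, so $X^j$ embeds in $C([0,T];H^j)$.

Put $\mathcal A=C([0,T];H^m)\cap L^2(0,T;H^{m+1})$. By the standard product and composition estimates, $\mathcal A$ is a Banach algebra and $w\mapsto\sigma(w)$ is a $C^1$ map of $\mathcal A$ into itself.

**Lemma 6.** *Let $A>0$ be continuous on $\mathbb T\times[0,T]$, and let $\mathbf A=\begin{pmatrix}0&1\\A&0\end{pmatrix}$.*

*(a) For $Y\in X^0$ we have $\|Y\|_{X^0}\le C\|DY-\mathbf AY_x\|_{L^2}$. The constant depends on $A$ only through its positive upper and lower bounds and its modulus of continuity.*

*(b) If $A\in\mathcal A$, then $\mathcal LY=DY-(\mathbf AY)_x$ is an isomorphism from $X^m$ onto $L^2(0,T;H^m)^2$.*

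*Proof.* Write $[Y]_\lambda=\|e^{-\lambda t}Y\|_{L^2(\mathbb T\times(0,T))}$. We show that, for large $\lambda$,
$$\lambda^\gamma[Y]_\lambda+[Y_x]_\lambda\le C\,[DY-\mathbf AY_x]_\lambda ,\tag{19}$$
with $C$ independent of $\lambda$. This implies (a).

First let $A$ be constant. The Laplace symbol of $D$ is $\tilde\kappa(z)=\int(1-e^{-zs})\nu(s)\,ds$. For $\operatorname{Re}z>0$ we have $\operatorname{Re}(1-e^{-zs})\ge0$, so (2) gives
$$\operatorname{Re}\tilde\kappa\ge c\operatorname{Re}z^\gamma\ge c'|z|^\gamma,\qquad|\tilde\kappa|\le C|z|^\gamma .$$
Thus $|\tilde\kappa(z)\pm i\sqrt A\,\xi|\ge c(|z|^\gamma+|\xi|)$. The Plancherel and Paley–Wiener theorems give a solution of $DY-\mathbf AY_x=g$ satisfying (19). It lies in $X^j$ when $g\in L^2(0,T;H^j)$. It is unique, because each Fourier mode solves a linear Volterra equation of the second kind.

For variable $A$, choose finitely many smooth functions $\chi_i(x,t)$ with $\sum\chi_i^2=1$, such that $A$ oscillates by at most $\varepsilon$ on each support. The commutator
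$$D(\chi Y)-\chi DY=\int_0^t\big(\chi(t)-\chi(t-s)\big)Y(t-s)\nu(s)\,ds$$
is bounded for $[\cdot]_\lambda$, uniformly in $\lambda\ge0$. Apply the constant-coefficient estimate to each $\chi_iY$ and sum the squares. This gives (19) with the extra terms $C\varepsilon[Y_x]_\lambda+C_\varepsilon[Y]_\lambda$. They are absorbed by taking $\varepsilon$ small and then $\lambda$ large.

(b) Since $m\ge2$, $A_x$ is bounded. So (19) with large $\lambda$ gives $\|Y\|_{X^0}\le C\|\mathcal LY\|_{L^2}$. For $1\le j\le m$, apply (a) to $\partial_x^jY$. The commutator terms are $\partial_x^iA\,\partial_x^{j+1-i}Y$ with $1\le i\le j+1$. Each is bounded in $L^2$ by $C\|Y\|_{X^{j-1}}$:

- for $i=1$, use $A_x\in L^\infty$;
- for $2\le i\le m$, use $\partial_x^iA\in L^2_tL^\infty_x$ and $\partial_x^{j+1-i}Y\in L_t^\infty L^2_x$;
- for $i=m+1$, use $\partial_x^iA\in L^2$ and $X^{m-1}\subset L^\infty$.

By induction, $\|Y\|_{X^m}\le C\|\mathcal LY\|_{L^2H^m}$. This holds uniformly for the coefficients $(1-s)+sA$, $0\le s\le1$. The method of continuity proves (b). ∎

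**Existence.** Let $Z_0=(u_0',0)$ and $G=(k*F_x,0)$. Let $\mathcal S$ be the set of $s\in[0,1]$ for which
$$DY=f(sZ_0+Y)_x+sG\tag{20}$$
has a solution $Y\in X^m$. It contains $0$. It is relatively open, by Lemma 6(b) and the implicit function theorem. To show that it is closed, we bound the solutions uniformly in $s$.

Let $Z=sZ_0+Y$, extended by $sZ_0$ for $t\le0$. Then $Z$ and $Z_x$ are bounded and uniformly continuous. Equation (3) holds for $t\le T$, with forcing $sG$ for $t>0$ and $-f(sZ_0)_x$ for $t\le0$.

The function $P_hZ$ lies in $C_b^1$ and equals $sZ_0$ for $t\le0$. The operator $P_h$ commutes with $D$, and $P_hf(Z)_x-f(P_hZ)_x\to0$ uniformly as $h\to0$. So Theorem C applies to $P_hZ$ for small $h$, with $K$ depending only on the data. Letting $h\to0$ gives uniform sup and Hölder bounds for $Z$.

Put $A=\sigma'(w)$. For $0\le j\le m$,
$$D\partial_x^jY-\mathbf A\partial_x^{j+1}Y=s\,\partial_x^jG+s\,\mathbf A\partial_x^{j+1}Z_0+(0,R_j).$$
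Here $R_0=0$. For $j\ge1$, $R_j$ is a sum of bounded functions times products $\prod_p\partial_x^{i_p}w$. Each product has at least two factors, with $i_p\ge1$ and $\sum i_p=n:=j+1$.

Split $w$ into a mollification in $x$ and a remainder. By the Hölder bound, the remainder can be made uniformly small. The Gagliardo–Nirenberg inequality
$$\|\partial_x^ig\|_{L^{2n/i}}\le C\|g\|_{L^\infty}^{1-i/n}\|\partial_x^ng\|_{L^2}^{i/n}\qquad(1\le i<n)$$
then gives $\|\partial_x^iw\|_{L^{2n/i}}\le\varepsilon\|\partial_x^nw\|_{L^2}^{i/n}+C_\varepsilon$ at a.e. time. By the Hölder and Young inequalities,
$$\|R_j\|_{L^2}\le\varepsilon\|\partial_x^{j+1}w\|_{L^2}+C_\varepsilon\quad\text{for every }\varepsilon>0 .$$
The constant in Lemma 6(a) is uniform, again by Theorem C. Absorbing the $\varepsilon$-term gives $\|Y\|_{X^m}\le C$.

Weak compactness in $X^m$ and the Arzelà–Ascoli theorem let us pass to the limit in (20). So $\mathcal S$ is closed, and $1\in\mathcal S$. Formula (4) gives a solution of (1) on $[0,T]$ with the stated regularity. It is classical because $m\ge2$.

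**Uniqueness.** Let $u,\tilde u$ be classical solutions and let $U=u-\tilde u$. Write $\sigma(u_x)-\sigma(\tilde u_x)=AU_x$ with $A$ continuous and positive. Put $V=\ell*(AU_x)$. Then $V_x$ is continuous and $U=\ell*V_x$. So $Y=(U,V)$ lies in $X^0$ and solves $DY=\mathbf AY_x$. By Lemma 6(a), $U=0$.

Since $T$ was arbitrary, Theorem A follows. ∎

## 6. Proof of Theorem B

Let $u$ be a $C^2$ solution, and put $w=u_x$, $v=u_t$ and $\mu=-a'$. The function $\mu$ is nonnegative, nonincreasing and integrable. We have $w(\cdot,0)=0$, $w_t=v_x$ and $v_t=S_x$, where
$$S=a(t)\sigma(w(t))+\int_0^t\mu(t-\tau)\big(\sigma(w(t))-\sigma(w(\tau))\big)d\tau .$$

**The work controls the stress.** Let $W=\int_0^tSw_t\,dt$ and $\Sigma(p|q)=\Sigma(p)-\Sigma(q)-\sigma(q)(p-q)\ge0$. By Fubini's theorem,
$$W=\int_0^ta(r)\,\partial_r\Sigma(w(r))\,dr+\int_0^t\!\!\int_\tau^t\mu(r-\tau)\,\partial_r\Sigma(w(r)|w(\tau))\,dr\,d\tau .$$
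Suppose $g\ge0$ is nonincreasing and integrable, and $h\ge0$ is $C^1$ with $h(\tau)=0$. The layer-cake formula for $g$ gives $\int_\tau^tgh'\ge g(t)h(t)$. Hence
$$W\ge a(t)\Sigma(w(t))+\int_0^t\mu(t-\tau)\,\Sigma(w(t)|w(\tau))\,d\tau .\tag{21}$$

Let $L(x,t)=\max_{0\le\tau\le t}\sigma'(w(x,\tau))$. For $p,q$ in the interval $w(x,[0,t])$, we have $(\sigma(p)-\sigma(q))^2\le2L\,\Sigma(p|q)$. Since $a(t)+\int_0^t\mu=a(0)$, Cauchy–Schwarz and (21) give $S^2\le2a(0)LW$.

Therefore, for any constant $v_0$, the density $e=\frac12(v-v_0)^2+W$ satisfies
$$e_t=\big((v-v_0)S\big)_x,\qquad|(v-v_0)S|\le\sqrt{a(0)L}\;e .\tag{22}$$

**Exact propagation speed.** Put $c=\sqrt{a(0)\sigma'(0)}$. We claim that if $u_1=v_0$ on $[p,q]$, then $(w,v)=(0,v_0)$ on the triangle $p+ct\le x\le q-ct$.

Fix $c'>c$ and consider the smaller triangle defined with $c'$. Suppose the claim holds in that triangle up to time $t_*\ge0$. Then $a(0)L=c^2$ there. By continuity, $a(0)L\le c'^2$ in the triangle for a slightly longer time. During that time, (22) shows that the integral of $e$ over the cross-sections is nonincreasing. It therefore stays zero, and (21) extends the claim past $t_*$. By continuity the claim holds in the whole smaller triangle. Now let $c'\downarrow c$.

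**Choice of data.** By hypothesis, we can choose $t\in(0,T)$ with $ct<\frac18$, and then $\varepsilon\in(0,\frac18)$, such that
$$a(t)\,\Sigma\big(\bar w\,ct/X\big)>\tfrac12c^2\bar w^2,\qquad X=\varepsilon+ct.\tag{23}$$
Let $u_1$ be smooth, odd and periodic, with $|u_1|\le c|\bar w|$ and $u_1=c\bar w$ on $[\varepsilon,\frac12-\varepsilon]$.

At $x=\pm X$ and up to time $t$, the claim gives $w=S=0$ and $v=\pm c\bar w$. Using $w_t=v_x$, and (22) with $v_0=0$, we obtain
$$\int_{-X}^Xw(x,t)\,dx=2c\bar wt,\qquad a(t)\int_{-X}^X\Sigma(w(x,t))\,dx\le\frac12\int_{-X}^Xu_1^2\,dx\le Xc^2\bar w^2 .$$
By Jensen's inequality, these contradict (23). ∎

## References

1. E. Bajlekova, *Fractional Evolution Equations in Banach Spaces*, PhD thesis, Eindhoven, 2001.
2. L. Caffarelli, Regularity theorems for weak solutions of some nonlinear systems, *Comm. Pure Appl. Math.* 35 (1982).
3. J. Careaga, V. Nikolić, B. Said-Houari, Westervelt-based modeling of ultrasound-enhanced drug delivery, arXiv:2412.07490.
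4. S. Campanato, Proprietà di hölderianità di alcune classi di funzioni, *Ann. Scuola Norm. Sup. Pisa* 17 (1963).
5. K. Chueh, C. Conley, J. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, *Indiana Univ. Math. J.* 26 (1977).
6. C. Dafermos, Development of singularities in the motion of materials with fading memory, *Arch. Rational Mech. Anal.* 91 (1986).
7. R. DiPerna, Convergence of approximate solutions to conservation laws, *Arch. Rational Mech. Anal.* 82 (1983).
8. H. Engler, Strong solutions of quasilinear integro-differential equations with singular kernels in several space dimensions, *Electron. J. Differential Equations* 1995, No. 02.
9. H. Engler, Global smooth solutions for a class of parabolic integrodifferential equations, *Trans. Amer. Math. Soc.* 348 (1996).
10. Y. Fujita, Integrodifferential equation which interpolates the heat equation and the wave equation, *Osaka J. Math.* 27 (1990).
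11. G. Gripenberg, Global existence of solutions of Volterra integrodifferential equations of parabolic type, *J. Differential Equations* 102 (1993).
12. G. Gripenberg, Weak solutions of hyperbolic-parabolic Volterra equations, *Trans. Amer. Math. Soc.* 343 (1994).
13. W. Hrusa, M. Renardy, On a class of quasilinear partial integrodifferential equations with singular kernels, *J. Differential Equations* 64 (1986).
14. S.-O. Londen, Some existence results for a nonlinear hyperbolic integrodifferential equation with singular kernel, *J. Integral Equations Appl.* 3 (1991).
15. R. MacCamy, A model for one-dimensional, nonlinear viscoelasticity, *Quart. Appl. Math.* 35 (1977).
16. J. Nohel, M. Renardy, Development of singularities in nonlinear viscoelasticity, MRC Technical Summary Report 2821, Madison, 1985.
17. H. Petzeltová, J. Prüss, Global stability of a fractional partial differential equation, *J. Integral Equations Appl.* 12 (2000).
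18. J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.
19. R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
20. T. Sideris, Formation of singularities in three-dimensional compressible fluids, *Comm. Math. Phys.* 101 (1985).
21. L. Simon, Schauder estimates by scaling, *Calc. Var. Partial Differential Equations* 5 (1997).
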